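\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gl}{\mathrm{gl}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddiv}{\mathrm{div}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pa}{\partial}

\title{First cohomology of the Lie algebra of vector fields with coefficients
in differential operators between arbitrary tensor fields}
\author{Claude}
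\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a manifold of dimension at least two. We compute the first cohomology of
$\Vect(M)$ with coefficients in the differential operators between any two spaces of
weighted tensor fields with irreducible fibers. This classifies the differential
extensions and infinitesimal deformations of these modules. In dimension at least three,
all the classes come from scalar cocycles, the Lie derivative of a connection and the Vey
cocycle, by taking adjoints and composing with the exterior derivative. In dimension two
there are two further series.
\end{abstract}

\section{Introduction and the Main Theorem}

Let $M$ be a connected oriented manifold of dimension $n$. The Lie algebra $\Vect(M)$ acts
on tensor fields, and hence on the differential operators between two spaces of tensor
fields. Lecomte and Ovsienko \cite{LO} proposed to study the cohomology of these modules of
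operators. In degree one it classifies the extensions of one module of tensor fields by
another that are given by differential operators. It therefore also classifies the
infinitesimal deformations of their direct sums \cite{NR}.

In degree zero the answer is classical. Apart from scalars, the exterior derivative $\rd$ is
the only invariant operator between tensor fields with irreducible fibers
\cite{Rud,Ter}. In dimension one the cohomology is described by the work of Feigin and
Fuchs \cite{FF}. For $n\geq2$, the first cohomology was computed for symmetric contravariant
tensors in \cite{LO}, and for multivector fields and differential forms by Agrebaoui, Ammar
and Lecomte \cite{AAL}. Bouarroudj \cite{Bou} studied cocycles on weighted symmetric tensors
in connection with the Schwarzian derivative. To our knowledge, the general case was open
for every $n\geq2$. We settle it here.

\subsection{Differential operators on tensor fields}

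Let $U$ be the space of linear functions on $\bbR^n$ and $V$ the space of constant vector
fields. The linear vector fields form $\Gl_n=U\otimes V$. For $\lambda\in\bbR^n$ with
$\lambda_i-\lambda_{i+1}\in\bbN=\{0,1,\dots\}$, let $E_\lambda$ be the irreducible
$\Gl_n$-module of highest weight $\lambda$, normalized by $U=E_{(1,0,\dots,0)}$. We write
$\rho$ for the action, $|\lambda|=\sum\lambda_i$, and $\det^a=E_{(a,\dots,a)}$. The modules
$\Lambda^kU$, of weight $\omega_k=(1^k,0^{n-k})$, are called \emph{forms}. Put
\[
N=E_{(2,0,\dots,0,-1)},\qquad\hbox{so that}\qquad S^2U\otimes V=N\oplus U.
\]

Each $E_\lambda$ defines a bundle on $M$. In coordinates, its Lie derivative is
\[
X\cdot(fe)=X(f)\,e+f\,\pa_iX^j\,\rho(x_i\pa_j)e,\qquad e\in E_\lambda,
\]
with summation over repeated indices. Let $\cD_{\lambda,\mu}$ be the $\Vect(M)$-module of
differential operators, of locally finite order, from fields of type $\lambda$ to fields of
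type $\mu$. The formal adjoint gives an isomorphism
\[
\cD_{\lambda,\mu}\cong\cD_{\mu^*,\lambda^*},\qquad \lambda^*=(1-\lambda_n,\dots,1-\lambda_1).
\]
We call $(\mu^*,\lambda^*)$ the \emph{dual} of the pair $(\lambda,\mu)$, and we put
$p=|\mu|-|\lambda|$.

\subsection{The Main Theorem}

Call $(\lambda,\mu)$ \emph{exceptional} if this pair or its dual is in the following list.
\begin{itemize}
\item[(A)] $\lambda=(a+k,a,\dots,a)$ and $\mu=(a+k+2,a,\dots,a)$, with $a\in\bbR$, $k\in\bbN$.
\item[(B)] $\lambda=\omega_k$ with $0\leq k<n$, and either
$E_\mu\subset N\otimes\Lambda^{k+1}U$ or $\mu=\omega_{k+2}$.
\item[(C)] $\lambda=\omega_{n-1}$ and $\mu=(3,1,\dots,1)$.
\item[(D)] $n=2$, $\lambda=(a,-a)$ with $2a\in\bbN$, and either $\mu=(a+3,-a-1)$, or
$a\geq1$ and $\mu=(a+1,1-a)$.
\end{itemize}
One has $p=3$ in case (C) and $p=2$ in the other cases.

\begin{thm}\label{Main}
If $\dim M\geq2$, then
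\[
\rH^1(\Vect(M);\cD_{\lambda,\mu})=
\begin{cases}
\bbR\oplus\rH^1_{\rm DR}(M)&\hbox{if }\lambda=\mu,\\
\bbR^2\oplus\rH^1_{\rm DR}(M)&\hbox{if }(\lambda,\mu)=(\omega_k,\omega_{k+1}),\\
\bbR^{[N\otimes E_\lambda:E_\mu]}&\hbox{for the other pairs with }p=1,\\
\bbR&\hbox{if }(\lambda,\mu)\hbox{ is exceptional},\\
0&\hbox{otherwise},
\end{cases}
\]
where $[N\otimes E_\lambda:E_\mu]$ is the multiplicity of $E_\mu$ in $N\otimes E_\lambda$.
\end{thm}

No continuity is assumed for the cochains. The weights $(0,\dots,0,-k)$ give back the
formula of \cite{LO}. Together with the constructions of Section \ref{Classes}, the theorem
has the following consequence.

\begin{cor}
If $\dim M\geq3$, the first cohomology is spanned by cocycles $c$, $c\circ\rd$ and
$\rd\circ c$, where $c(X)$ is one of the following:
\begin{itemize}
\item[(i)] multiplication by $\ddiv X$, or by $\omega(X)$ for a closed $1$-form $\omega$;
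\item[(ii)] a contraction with the Lie derivative $L_X\nabla$ of a torsion-free connection;
\item[(iii)] a cocycle that is locally cohomologous to the weighted Vey cocycle (\ref{Vey})
or to its adjoint.
\end{itemize}
\end{cor}

The main work is to show that there are no other classes with $p\geq2$. Like Rudakov
\cite{Rud} and Grozman \cite{Gro} in their classifications of invariant operators, we
look at extreme weights. We single out one coordinate $x$ and keep only the components of
a cocycle that have the highest weight for $x\pa_x$. The vector field $x^2\pa_x$ then
allows us, in most cases, to remove the restriction of the cocycle to the other $n-1$
coordinates. What is left is governed by Rudakov's theorem in dimension $n-1$.

\subsection{Differentiability}\label{Local}

A vector field that vanishes near a point is a finite sum of brackets of vector fields
that vanish near this point. As shown in \cite[Section 1.4]{LO}, this makes every
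$1$-cocycle $c$ local in $X$; the argument does not depend on the bundles. By the
multilinear Peetre theorem \cite[19.9]{KMS}, $(X,\sigma)\mapsto c(X)\sigma$ is then a
bidifferential operator of finite order on each relatively compact open set.

\section{Non-trivial cohomology classes}\label{Classes}

\subsection{The equivariant complex}

Put $E=E_\lambda$, $F=E_\mu$ and
\[
\fg=\bigoplus_{j\geq1}\fg_j,\quad \fg_j=S^{j+1}U\otimes V,\qquad
\cT=\bigoplus_{j\geq0}\cT_j,\quad \cT_j=S^jU\otimes E.
\]
Thus $\fg$ consists of the polynomial vector fields vanishing to second order at the origin.
For $n\geq2$ it is generated by $\fg_1$.

Consider the differential cochains on $\Vect(\bbR^n)$ that are equivariant under the affine
Lie algebra and vanish when one argument is affine. Evaluation at the origin identifies
them with
\[
C^q=\Hom_{\Gl_n}(\Lambda^q\fg\otimes\cT,F).
\]
Such a cochain is supported in total degree $p$. Let $\cH^q=\cH^q(\lambda,\mu)$ be the
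cohomology of this complex. It is the same for a pair and its dual. The $1$-cocycles are
the solutions of
\begin{equation}\label{Coc}
c([X,Y],\sigma)=c(X,Y\sigma)-c(Y,X\sigma),
\end{equation}
and the coboundaries are the maps $c(X,\sigma)=Q(X\sigma)$. A cocycle is determined by its
restriction to $\fg_1$. We use the description of $\cH^0$ in the following form.

\begin{thm}[\cite{Rud,Ter}]\label{Rud}
Let $n\geq2$ and $j\geq1$. A linear map on $\cT_j$ that vanishes on $\fg_1\cT_{j-1}$ is
zero, unless $j=1$ and $E=\Lambda^kU$ with $k<n$. In that case it factors through
$\rd:\cT_1\to\Lambda^{k+1}U$.
\end{thm}

\subsection{Case $p\leq1$}

One has $C^1=0$ unless $p$ is a positive integer. If $p=1$, then $C^2=0$,
$C^1=\Hom_{\Gl_n}(\fg_1\otimes E,F)$ and $C^0=\Hom_{\Gl_n}(U\otimes E,F)$. Hence
\begin{equation}\label{One}
\dim\cH^1=[N\otimes E:F]+\dim\cH^0.
\end{equation}
These cocycles are the contractions with $L_X\nabla$. For
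$(\lambda,\mu)=(\omega_k,\omega_{k+1})$ the multiplicity is zero, and $\cH^1$ is spanned by
$\rd(\ddiv X)\wedge$.

\subsection{Compositions with the exterior derivative}

\begin{lem}\label{Comp}
The map $\cH^1(\omega_{k+1},\mu)\to\cH^1(\omega_k,\mu)$, $c\mapsto c\circ\rd$, is injective
if $|\mu|=k+2$, and also if $k=n-1$ and $|\mu|=n+2$. It is bijective if $k=0$ and $|\mu|=2$.
\end{lem}

\begin{proof}
Suppose that $c\circ\rd$ is the coboundary of $Q$. Then $Q\circ\rd$ is an invariant operator
of order at least $3$, so it is zero. By the Poincar\'e lemma, $Q=Q'\circ\rd$ with $Q'$
equivariant. Thus $c$ and the coboundary of $Q'$ agree on closed forms. In the first case
these cochains involve only constant forms, and in the second case only $n$-forms. So they
are equal. Finally, if $k=0$ and $|\mu|=2$, every equivariant map $\fg_1\otimes U\to F$ is
the restriction of some $c\circ\rd$.
\end{proof}

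With (\ref{One}), this gives a non-zero class for every pair of type (B).

\subsection{The weighted Vey cocycle}

Let $E=S^kV\otimes\det^a$ and $F=S^{k-2}V\otimes\det^a$, with $k\geq2$. This is the dual of
type (A). View sections as polynomials $\sigma$ in the momenta $\pi_i$, denote derivatives
in the momenta by upper indices, and put
\begin{equation}\label{Vey}
c(X)\sigma=\tfrac12\,\pa_i\pa_jX^l\;\pa_l\sigma^{ij}
+\tfrac a2\,\pa_i\pa_j(\ddiv X)\,\sigma^{ij}
-\tfrac16\,\pa_i\pa_j\pa_rX^l\;\pi_l\,\sigma^{ijr}.
\end{equation}
For $a=0$ this is a multiple of the third-order term of the Moyal product, which represents
the Vey class \cite{LO,AAO}. For other weights, compare \cite{Bou}.

Let $D_\xi$ be the derivative in the momenta along $\xi\in U$. Then
$\rho(\xi v)=a\,\xi(v)-vD_\xi$ and $c(\xi^2v,\eta e)=\eta(v)D_\xi^2e$. It follows that
\[
c(\xi^2v,\;\zeta^2w\cdot e)=2\zeta(v)\,c(\xi^2\zeta w,e)-4(a+1)\,\zeta(v)\xi(w)D_\xi D_\zeta e.
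\]
The last term is symmetric in $(\xi,v)$ and $(\zeta,w)$, so (\ref{Coc}) holds.

The space $C^0$ is spanned by $Q(\xi\eta e)=D_\xi D_\eta e$. When $\eta(v)=0$, the cocycle
$c$ vanishes on $(\xi^2v,\eta e)$, whereas the coboundary of $Q$ takes the value
\[
2\big((a-1)\xi(v)-vD_\xi\big)D_\xi D_\eta e.
\]
So $c$ is non-trivial unless $(k,a)=(2,1)$. This remaining pair is dual to a pair of type
(B). Hence $\cH^1\neq0$ for type (A), and by Lemma \ref{Comp} also for type (C).

\subsection{Two series in dimension two}\label{TwoSeries}

Let $n=2$, with coordinates $x,y$, and let $\lambda=(a,-a)$.

Suppose first that $\mu=(a+3,-a-1)$. This is the highest weight of each of
$\fg_1\otimes\cT_1$, $\fg_2\otimes E$ and $\Lambda^2\fg_1\otimes E$. Let $e\in E$ and
$e'\in F$ be highest weight vectors. There is a cochain with
\[
c(x^2\pa_y,xe)=e',\qquad c(x^3\pa_y,e)=-ae'.
\]
It is enough to check (\ref{Coc}) in weight $\mu$, that is, for $\sigma=e$, $Y=x^2\pa_y$ and
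$X=x^2\pa_x$ or $xy\pa_y$. Both sides equal $-2ae'$ in the first case and $ae'$ in the
second. Since $C^0=0$, the class is non-zero.

\begin{pro}\label{Half}
Let $\mu=(a+1,1-a)$. Then $\cH^1\neq0$ for $a\geq1$, and $\cH^1=0$ for $a=\frac12$.
\end{pro}

\begin{proof}
Here $F=E\otimes\det$. Put $c(X,\eta e)=(\ddiv X\wedge\eta)\,e$ for $X\in\fg_1$. Since the
center of $\Gl_2$ acts trivially on $E$, the right side of (\ref{Coc}) is an
$\Sl_2$-equivariant map $\Lambda^2\fg_1\to\rho(\Sl_2)$. As $\Sl_2$-modules,
$\fg_1=S^3\oplus S^1$ and $\fg_2=S^4\oplus S^2$, and $\Lambda^2\fg_1$ contains $S^2$ once.
The bracket maps onto $\fg_2$, so this map factors through it. Thus $c$ extends to a
cocycle.

The space $C^0$ is spanned by a map $Q$ with $Q(x^2e)=\rho(x\pa_y)e$. Its coboundary has the
value $\rho(x\pa_y)(1+2\rho(x\pa_x))e$ on $(x^2\pa_x,xe)$, where $c$ vanishes. For $a\geq1$
this operator is non-zero, so $c$ is non-trivial.

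Let $a=\frac12$. Split the restriction of any cocycle to $\fg_1\otimes U$ into a scalar part
and a part $c_1$ with values in $\Sl_2\subset\mathrm{End}(E)$. Taking the trace of
(\ref{Coc}) shows that the invariant bilinear form $\tr\big(e\mapsto c_1(X,Ye)\big)$ on
$\fg_1$ is symmetric. There is no such non-zero form on $S^3\oplus S^1$. The traceless part of
the Jacobian matrix is an isomorphism $\fg_1\to U\otimes\Sl_2$, so $c_1=0$. The scalar part
is unique up to a factor. Hence every cocycle is a multiple of the coboundary of $Q$.
\end{proof}

\section{Affinely equivariant cohomology}

In this section we prove the following.

\begin{thm}\label{Rel}
Let $n\geq2$ and $p\geq2$. Then $\cH^1=\bbR$ if $(\lambda,\mu)$ is exceptional, and
$\cH^1=0$ otherwise.
\end{thm}

By Section \ref{Classes}, only the upper bound remains to be proved. Lemma \ref{Comp} and
(\ref{One}) settle the case $\lambda=0$, $p=2$, because $\fg_1\otimes U$ contains
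$\Lambda^2U$ once and $N\otimes U$ is multiplicity free. \emph{We exclude this case and its
dual from now on.} We may also assume $F\subset\fg_1\otimes S^{p-1}U\otimes E$. By Pieri's
rule, $\mu$ is then obtained from $\lambda$ by adding two horizontal strips and removing one
box. In particular,
\begin{equation}\label{Pieri}
\mu_3\leq\lambda_1\qquad\hbox{if }n\geq3.
\end{equation}

\subsection{Leading components}\label{Leading}

Write $x=x_1$, and let $y_1,\dots,y_m$ be the other coordinates, $m=n-1$. The notation
$U',V',\fg',\fg'_1$ refers to the variables $y$. Put
\[
\ell=\lambda_1,\qquad s=\mu_1-\lambda_1,\qquad t=p-s,\qquad
\kappa=\lambda_1+\mu_1-1=2\ell+s-1.
\]
The numbers $s$ and $t$ are integers $\geq-1$. Let $E'\subset E$ and $F'\subset F$ be the top
eigenspaces of $x\pa_x$. They are irreducible $\Gl_m$-modules, with highest weights
$\lambda'=(\lambda_2,\dots,\lambda_n)$ and $\mu'$. Put $\cT'=\bbR[y]\otimes E'$.

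Let $\hat E$ be the generalized Verma module induced from $E'$, on which the $x\pa_{y_j}$ act
by zero. Let $\hat F\supset F$ be the contragredient generalized Verma module of $F'$. For a
finite-dimensional $\Gl_n$-module $W$,
\[
\Hom_{\Gl_n}(W\otimes\hat E,\hat F)=\Hom_{\Gl_1\oplus\Gl_m}(W\otimes E',F').
\]
Replace $E,F$ by $\hat E,\hat F$ in $C^q$, and denote the new cohomology by $\hat\cH^q$.
Let $\bar c$ be the $F'$-component of a cochain $c$. A $1$-cochain is the same thing as a
family of $\Gl_m$-equivariant maps
\[
u_k(Y;f)=\bar c(x^kY,\,x^{s-k}f),\qquad
w_k(g;f)=\bar c(x^{k+1}g\,\pa_x,\,x^{s-k}f),\qquad k\leq s.
\]
Here $f\in\cT'$, the function $g$ and the vector field $Y$ involve only the variables $y$,
and the first argument of $\bar c$ lies in $\fg$. These maps are supported in $y$-degree
$t$, where constant vector fields have degree $-1$.

The restriction to $\fg_1$ has six components. For $g\in S^2U'$, $\xi\in U'$,
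$Y\in\fg'_1$, $h\in\Gl_m$ and $v\in V'$, they are
\[
\begin{array}{lll}
\alpha(g;f)=w_{-1}(g;f),\quad&\beta(\xi;f)=w_0(\xi;f),\quad&\gamma(f)=w_1(1;f),\\[3pt]
A(Y;f)=u_0(Y;f),&B(h;f)=u_1(h;f),&P(v;f)=u_2(v;f).
\end{array}
\]
A component that would involve a negative degree is absent.

One has $x^kY\cdot x^if=x^{k+i}\,Yf$. For $X=x^{k+1}g\pa_x$ and $g_j=\pa g/\pa y_j$, one has
\[
X\cdot x^if=(i+(k+1)\ell)\,x^{k+i}gf+x^{k+i+1}g_j\,\rho(y_j\pa_x)f.
\]
The map $\bar c$ is invariant under $y_j\pa_x$. Therefore, for homogeneous $g$,
\begin{equation}\label{Rule}
\begin{split}
\bar c(Z,X\cdot x^if)={}&\big(i+(k+1)\ell-(k+i+1)\deg g\big)\,\bar c(Z,x^{k+i}gf)\\
&-\bar c\big([y_j\pa_x,Z],\,x^{k+i+1}g_jf\big).
\end{split}
\end{equation}
In the same way, a $0$-cochain is an equivariant map $Q:\cT'_t\to F'$, with $s\geq0$, and its
coboundary has the components
\begin{equation}\label{Cob}
\begin{array}{lll}
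\alpha=-(s+1)\,Q(gf),\quad&\beta=(\ell-1)\,Q(\xi f),\quad&\gamma=\kappa\,Q(f),\\[3pt]
A=Q(Yf),&B=Q(hf),&P=Q(\pa_vf).
\end{array}
\end{equation}

\begin{lem}
For $p\geq2$, the map $\cH^1\to\hat\cH^1$ is injective.
\end{lem}

\begin{proof}
First, $\hat\cH^0=0$ for any $\ell$, $E'$ and $F'$ with $p\geq2$. To see this in (\ref{Cob}),
use $P$ if $s\geq2$, use $\alpha$ if $t\geq2$, and use $\beta$ and $\gamma$ if $s=t=1$.

Suppose that a cocycle of $C^1$ is the coboundary of a map $Q$ of the new complex. The kernel
$K$ of $\hat E\to E$ is generated by one singular vector, so it is a quotient of a
generalized Verma module of the same kind. The restriction of $Q$ to $S^pU\otimes K$ is a
$0$-cocycle, and hence vanishes. So $Q$ factors through $S^pU\otimes E$. Its image is a
finite-dimensional submodule of $\hat F$, and therefore lies in $F$.
\end{proof}

It is now enough to bound $\hat\cH^1$. We may subtract (\ref{Cob}) for any equivariant $Q$.

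\subsection{The cocycle relations}\label{Relations}

Let $c$ be a cocycle. We apply (\ref{Coc}) and (\ref{Rule}), using
\[
[y_j\pa_x,x^lY]=l\,x^{l-1}y_jY-x^lY^j\pa_x,\qquad
[y_j\pa_x,x^{l+1}g\pa_x]=(l+1)\,x^ly_jg\,\pa_x.
\]
The pairs $(x^kY,x^lZ)$ and $(x^lY,x^2\pa_x)$, for $Y$ and $Z$ of any degree, give
\begin{align}
u_{k+l}([Y,Z];f)&=u_k(Y;Zf)-u_l(Z;Yf)&&(k+l\leq s),\label{U}\\
\gamma(Yf)&=l\,u_{l+1}(Y;f)+(\kappa-l)\,u_l(Y;f)&&(l<s).\label{W}
\end{align}
From now on, unless stated otherwise, $g\in S^2U'$, $Y\in\fg'_1$, $h\in\Gl_m$,
$\xi,\eta,\zeta\in U'$ and $v,w\in V'$. We write $Y(g)$ and $h(\xi)$ for derivatives of
functions, and $gh$, $\xi h$ for products.

For $s\geq0$, the pairs $(\xi x\pa_x,\eta x\pa_x)$, $(Y,\xi x\pa_x)$, $(x^2\pa_x,g\pa_x)$ and
$(xh,g\pa_x)$ give
\begin{align}
0&=(\ell-1)\big(\beta(\xi;\eta f)-\beta(\eta;\xi f)\big),\label{R1}\\
w_0(Y(\xi);f)&=(\ell-1)A(Y;\xi f)-\beta(\xi;Yf)+\alpha(Y(\xi);f),\label{R2}\\
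2w_0(g;f)&=s\,\gamma(gf)+2\beta(y_j;g_jf)+(\kappa+1)\alpha(g;f),\label{R3}\\
w_0(h(g);f)-u_0(gh;f)&=-sB(h;gf)-\alpha(g;hf)+\beta(h^j;g_jf)-A(y_jh;g_jf).\label{R4}
\end{align}
For $s\geq1$, the pairs $(x^2\pa_x,\xi x\pa_x)$, $(xh,\xi x\pa_x)$ and $(x^2v,g\pa_x)$ give
\begin{align}
w_1(\xi;f)&=(1-\ell)\gamma(\xi f)+(\kappa+2)\beta(\xi;f),\label{R5}\\
w_1(h(\xi);f)-u_1(\xi h;f)&=(\ell-1)B(h;\xi f)-\beta(\xi;hf)+\beta(h(\xi);f)-A(\xi h;f),
\label{R6}\\
w_1(v(g);f)-2u_1(gv;f)&=(1-s)P(v;gf)-\alpha(g;\pa_vf)+\gamma(v(g)f)-2B(y_jv;g_jf).
\label{R7}
\end{align}
For $s\geq2$, the pairs $(x^2v,\xi x\pa_x)$ and $(x^2\pa_x,\xi x^2\pa_x)$ give
\begin{align}
\xi(v)w_2(1;f)-2u_2(\xi v;f)&=(\ell-1)P(v;\xi f)-\beta(\xi;\pa_vf)+\xi(v)\gamma(f)-2B(\xi v;f),
\label{R8}\\
(\kappa-1)w_1(\xi;f)&=2(\ell-1)\gamma(\xi f)-2\beta(\xi;f).\label{R9}
\end{align}

\subsection{A normal form for $s\geq1$}\label{Normal}

Suppose $s\geq1$ and $\kappa\neq0$. Subtracting a coboundary, we may assume $\gamma=0$. Then
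(\ref{W}) gives $u_0=0$. Let $\cE=y_j\pa_{y_j}$, and put
\[
R(f)=B(\cE;f),\qquad \Theta(g;f)=\beta(y_j;g_jf)+\tfrac{\kappa-1}2\,\alpha(g;f).
\]
Relations (\ref{R2})--(\ref{R7}), and (\ref{U}) with $(k,l)=(1,0)$, become
\begin{align}
\beta(\xi;Yf)&=-\Theta(Y(\xi);f),\label{G1}\\
sB(h;gf)&=\beta(h^j;g_jf)-(\Theta+\alpha)(h(g);f)-\alpha(g;hf),\label{G2}\\
u_1(\xi h;f)&=(\kappa+1)\beta(h(\xi);f)+\beta(\xi;hf)+(1-\ell)B(h;\xi f),\label{G3}\\
2u_1(\xi^2v;f)&=2(\kappa+2)\xi(v)\beta(\xi;f)+(s-1)P(v;\xi^2f)+\alpha(\xi^2;\pa_vf)
+4B(\xi v;\xi f),\label{G4}\\
u_1(Y;f)&=R(Yf),\qquad B(h;Yf)=R([h,Y]f).\label{G5}
\end{align}
If $s\geq2$, then (\ref{W}) gives $u_2=(1-\kappa)u_1$ wherever $u_1$ is defined. From
(\ref{R5}), (\ref{R9}) and (\ref{U}) we get
\begin{align}
(\kappa+1)\beta&=0,\label{G6}\\
P(v;Yf)&=(1-\kappa)\,u_1(\pa_vY;f)\qquad(Y\in\fg'),\label{G7}\\
(1-\kappa)\,u_1([h,Z];f)&=B(h;Zf)-u_1(Z;hf)\qquad(Z\in\Gl_m\oplus\fg').\label{G8}
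\end{align}
If $s\geq3$, then (\ref{U}) and (\ref{W}) also give
\begin{equation}\label{G9}
P(v;hf)=(1-\tfrac\kappa2)\,P(\pa_vh;f)+B(h;\pa_vf).
\end{equation}
When $f=e\in E'$ is constant we omit it, and regard $\beta(\xi)$, $B(h;\xi)$, and so on, as
elements of $\Hom(E',F')$.

\subsection{Choice between a pair and its dual}

\emph{In this subsection and the next four, $n\geq3$.} Thus $m\geq2$, and Theorem \ref{Rud}
applies to $\cT'$. We also use the three lemmas of the Appendix. We claim that it is enough
to treat the pairs such that
\begin{equation}\label{Norm}
F\hbox{ is not a form},\qquad \kappa>0,\qquad (s,\ell)\neq(0,1).
\end{equation}

If one of $E,F$ is a form, we may assume $E=\Lambda^kU$. The partitions occurring in
$S^2U\otimes S^{p-1}U\otimes E$ have $k+p+1$ boxes and at most $k+2$ rows. So either
$\mu_1\geq2$, and (\ref{Norm}) holds, or $\mu=\omega_{k+2}$. In the latter case $F$ occurs
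once in $\fg_1\otimes U\otimes E$, so $\dim\cH^1\leq1$, and the pair is of type (B).

Suppose that neither is a form. The dual pair has $\kappa^*=1-\lambda_n-\mu_n$, and we may
assume $\kappa\geq\kappa^*$. One has
\[
\kappa+\kappa^*=(\lambda_1-\lambda_n)+(\mu_1-\mu_n).
\]
If this were zero, (\ref{Pieri}) would give $p\leq0$. Hence $\kappa>0$. If $(s,\ell)=(0,1)$,
then $\lambda_1=\mu_1=1$ and $\lambda_n,\mu_n\leq-1$, so $\kappa^*\geq3>\kappa$. This proves
the claim.

\subsection{Case $s=-1$}

Here $t\geq3$, $\ell>1$, and $\alpha$ is the only component. The pairs
$(\eta x\pa_x,\xi^2\pa_x)$ and $(Y,g\pa_x)$ give
\begin{align}
w_{-1}(\xi^2\eta;f)&=2\alpha(\xi\eta;\xi f)+(\ell-1)\alpha(\xi^2;\eta f),\label{M1}\\
w_{-1}(Y(g);f)&=\alpha(Y^j;g_jf)-\alpha(g;Yf).\nonumber
\end{align}
For $Y=\zeta^2v$ they imply
\begin{equation}\label{M2}
\alpha(\xi^2;Yf)=-2\xi(v)\big(2\alpha(\zeta\xi;\zeta f)+(\ell-2)\alpha(\zeta^2;\xi f)\big).
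\end{equation}

(a) Let $\ell=2$. Put $j=t-2$ and take $f=\zeta^{j-1}e$ in (\ref{M2}). By equivariance, the
result can be written as
\[
\rho(\zeta v)\,\alpha(\xi^2;\zeta^je)=\tfrac{j+1}2\,\zeta(v)\,\alpha(\xi^2;\zeta^je).
\]
The weights of $F'$ have entries at most $\mu_1=1$. So $\alpha\neq0$ forces $j=1$. The
transposed identity and Theorem \ref{Rud} then show that $F'^*\otimes\det$ is a form. Hence
$F'$ and $F$ are forms, contrary to (\ref{Norm}).

(b) Let $\ell\neq2$. For fixed $f$, decompose $\alpha(g;\eta f)$ according to
$S^2U'\otimes U'=S^3U'\oplus S_{(2,1)}U'$. The second component contributes to the right
side of (\ref{M1}) with the factor $\ell-2$, and does not occur on the left. So it is zero,
and $\alpha(g;f)=\alpha(gf)$ depends only on the product. Now (\ref{M2}) reads
\[
\alpha(g\cdot Yf)=-\ell\,\alpha(Y(g)f),\qquad\hbox{that is,}\qquad
\alpha(Y(gf))=(1-\ell)\,\alpha(Y(g)f).
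\]
If $t\geq4$, choose $\xi(v)=0$ and $\eta(v)=1$, and compare the factorizations
$\xi^2\cdot\eta f=\xi\eta\cdot\xi f$. This gives $\alpha(\zeta^2\xi^2f)=0$, so $\alpha=0$.

If $t=3$, the relation is $\alpha(\xi^2\zeta)\rho(\zeta v)=-\ell\,\xi(v)\alpha(\zeta^2\xi)$.
For $\xi_1,\dots,\xi_4\in U'$, put $G_i=\prod_{j\neq i}\xi_j$,
$M_i=\alpha(G_i)\rho(\xi_iv)$ and $T_i=\xi_i(v)\alpha(G_i)$. Polarization gives
$M_1+M_2=-\ell(T_3+T_4)$ and its permutations. Hence
$M_1=\frac\ell2(T_1-T_2-T_3-T_4)$, which means that
\[
\alpha(G)\rho(h)=\tfrac\ell2\big(\tr(h)\alpha(G)-\alpha(h(G))\big),\qquad G\in S^3U'.
\]
Since $\ell\neq0,2$, Lemma \ref{A1} gives $\alpha=0$.

\subsection{Case $s=0$}

Here $t\geq2$ and $\ell\neq1$, and the components are $\alpha,\beta,A$. By (\ref{R1}),
$\beta(\xi;f)$ depends only on $\xi f$. Subtracting a coboundary, we may assume $\beta=0$.
Then (\ref{R3}) and (\ref{R2}) give
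\[
w_0(g;f)=\ell\,\alpha(g;f),\qquad A(\zeta^2v;\xi f)=\xi(v)\,\alpha(\zeta^2;f).
\]
If $t\geq3$, Lemma \ref{A3} gives $\alpha=0$, and so $A=0$.

Let $t=2$ and $\alpha\neq0$. By (\ref{R4}) and equivariance,
\[
u_0(gh)=(\ell+1)\,\alpha(h(g))+\alpha(g)\rho(h)=\ell\,\alpha(h(g))+\rho(h)\alpha(g).
\]
Take $h=\xi v$ and $g=\eta\zeta$. It follows that
$(\rho(\xi v)-\ell\,\xi(v))\,\alpha(\eta\zeta)$ is symmetric in $\xi,\eta,\zeta$. As
$\mu_1=\ell$, Lemma \ref{A2} applies to $F'\otimes\det^{-\ell}$. It gives
$F'=S^jV'\otimes\det^\ell$. Up to the twist by $\det^\ell$, it also shows that $\alpha$, seen
as a map $E'\to F'\otimes S^2V'$, takes values in
\[
(S^{j+1}V'\otimes V')\cap(S^jV'\otimes S^2V')=S^{j+2}V'.
\]
Thus $E'=S^{j+2}V'\otimes\det^\ell$. The pair is dual to type (A), and $\alpha$ is unique up
to a factor.

\subsection{Case $s=1$}

Here $t\geq1$ and $\kappa=2\ell>0$. We use the normal form of Section \ref{Normal}. The
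remaining components are $\alpha,\beta,B$.

\begin{lem}
One has $\beta=0$.
\end{lem}

\begin{proof}
Suppose that $\beta\neq0$.

(a) Let $\ell=1$. By equivariance, (\ref{G3}) reads
$u_1(\xi h;f)=2\beta(h(\xi);f)+\rho(h)\beta(\xi;f)$. Hence
$(\rho(\eta v)-2\eta(v))\beta(\xi;f)$ is symmetric in $\xi,\eta$. As $\mu_1=2$, Lemma
\ref{A2} gives $F'=S^jV'\otimes\det^2$. It also shows that $\beta$, seen as a map
$\beta^\sharp:\cT'_{t-1}\to F'\otimes V'$, has image $S^{j+1}V'\otimes\det^2$. By
(\ref{Pieri}) one has $j\geq1$, so this image is a proper submodule.

By (\ref{G1}), $\beta^\sharp(\zeta^2v\cdot f)=-\Theta(\zeta^2;f)\otimes v$. If $\Theta$ were
non-zero, $\beta^\sharp$ would be onto. So $\beta^\sharp$ vanishes on $\fg_1'\cT'$. By
Theorem \ref{Rud}, its image is $E'$ or a form. The weights of these modules have entries at
most $1$, whereas the highest weight of $S^{j+1}V'\otimes\det^2$ begins with $2$. This is a
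contradiction.

In the other cases $\ell\neq1$, and by (\ref{R1}) we can write $\beta(\xi;f)=\beta(\xi f)$.

(b) Let $t\geq3$. For $Y=\zeta^2v$, relation (\ref{G1}) reads
\[
\beta(Y(\xi f))=\xi(v)\big(\beta(\zeta^2f)-\Theta(\zeta^2;f)\big).
\]
Both sides vanish by Lemma \ref{A3}. Theorem \ref{Rud} then gives $\beta=0$.

(c) Let $t=2$. Since $S^2U'\otimes E'$ is multiplicity free, $\alpha=a\beta$ and
$\Theta=\theta\beta$, where $\theta=2+(\ell-\frac12)a$. Put
$M_1=\beta(\xi_2\xi_3)\rho(\xi_1v)$ and $T_1=\xi_1(v)\beta(\xi_2\xi_3)$, and define $M_i,T_i$
by permuting the indices. Relation (\ref{G1}) says that $M_2+M_3=-\theta T_1$. Hence
\[
M_1=\tfrac\theta2(T_1-T_2-T_3).
\]
By Lemma \ref{A1}, either $\theta=0$, or $\theta=2$ and $E'=S^2V'\otimes\det$. Relations
(\ref{G2}) and (\ref{G3}) give
\begin{align*}
B(\xi_1v;\xi_2\xi_3)&=(1-\theta-a)(T_2+T_3)-aM_1,\\
u_1(\xi_1\xi_2v;\xi_3)&=(2\ell+1)T_2+T_3+M_1+(1-\ell)B(\xi_1v;\xi_2\xi_3).
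\end{align*}
The last expression is symmetric in $\xi_1,\xi_2$, and $T_1\neq T_2$. Therefore
\[
2\ell+1-\theta=(\ell-1)(1-\theta)(1-a).
\]
If $\theta=0$, then $a=-4/(2\ell-1)$, and we get $2\ell^2-\ell+2=0$. This has no real root.
If $\theta=2$, then $\ell\geq\lambda_2=1$ and $a=0$, and we get $\ell=\frac23$. Both cases
are impossible.

(d) Let $t=1$. Since $U'\otimes E'$ is multiplicity free, $R=r\beta$. From (\ref{G3}),
(\ref{G4}) and (\ref{G5}) we get
\begin{equation}\label{T1}
\begin{split}
(\ell+1)B(\xi v;\xi)&=\beta(\xi)\rho(\xi v)-\xi(v)\beta(\xi),\\
r\,\beta(\xi)\rho(\xi v)&=(\ell+1)\,\xi(v)\beta(\xi)+B(\xi v;\xi).
\end{split}
\end{equation}
Eliminate $B$. As $(\ell+1)^2\neq1$, we find $\beta(\xi)\rho(\xi v)=a\,\xi(v)\beta(\xi)$ for
some $a\neq0$. By Theorem \ref{Rud}, $E'=\Lambda^kU'\otimes\det^a$ with $k<m$, and we may
take $\beta(\xi)e=\xi\wedge e$. Then $R(Ye)=ra\,\ddiv Y\wedge e$, and (\ref{G5}) becomes
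\[
B(h;\xi)\big(\xi\wedge i_ve+a\,\xi(v)e\big)=ra\,\xi(v)\;h(\xi)\wedge e.
\]
Taking $\xi(v)=0$ shows that $B(h;\xi)$ vanishes on $\xi\wedge\Lambda^{k-1}U'$. Taking
$\xi(v)=1$ then gives $B(h;\xi)e=r\,h(\xi)\wedge e$. Now (\ref{T1}) reads
\[
(\ell+1)r=a-1,\qquad r(a-1)=\ell+1,
\]
so $r\neq0$. The two properties of $B(h;\xi)$ are then compatible only if $k=0$. In that
case (\ref{G3}) gives
\[
u_1(\xi\eta v)=\big(2\ell+1+(1-\ell)r\big)\,\eta(v)\xi+a\,\xi(v)\eta.
\]
By symmetry, $a=2\ell+1+(1-\ell)r$. Hence $r=1$ and $a=\ell+2$. This contradicts
$a=\lambda_2\leq\ell$.
\end{proof}

With $\beta=0$, relations (\ref{G3}) and (\ref{G4}) become
\begin{equation}\label{S1}
u_1(\xi h;f)=(1-\ell)B(h;\xi f),\qquad
\alpha(\xi^2;\pa_vf)=-2(\ell+1)B(\xi v;\xi f).
\end{equation}

Let $\ell\neq1$. Then $B(\xi v;\eta f)$ is symmetric in $\xi,\eta$, so
$B(\xi v;f)=K(v;\xi f)$ for some $K$, and
\[
\alpha(g;\pa_vf)=-2(\ell+1)K(v;gf).
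\]
If $t=1$, this gives $K=0$. If $t\geq2$, choose $\eta(v)=0$ and $\xi(v)=1$, and compare
$\xi\eta\cdot\eta^{t-1}=\eta^2\cdot\xi\eta^{t-2}$. This gives $\alpha(\eta^2;\eta^{t-2})=0$
for all $\eta$. Hence $K(v;\eta^{t+1})=0$ for all $v$ and $\eta$. So $K$, $B$ and $\alpha$
vanish.

Let $\ell=1$. Then $\alpha=0$ by (\ref{G1}). By (\ref{S1}) and (\ref{G5}), $B(h;\cdot)$
vanishes on $\fg_1'\cT'$. If $B\neq0$, then $t=1$, $E'=\Lambda^{k-1}U'$ and $E=\Lambda^kU$
for some $k$, and $B(h;f)$ depends only on $h$ and $\rd f$. By (\ref{S1}),
$B(\xi v;\eta e)$ is skew in $\xi,\eta$. So $B$ factors through the multiplicity free module
$V'\otimes\Lambda^{k+1}U'$. It is unique up to a factor, and $\mu$ is $(2,1^k,0,\dots,0)$ or
$(2,1^{k+1},0,\dots,0,-1)$. These pairs are of type (B).

\subsection{Case $s\geq2$}

We use the normal form again. By (\ref{G6}), $\beta=0$. By equivariance, (\ref{G8}) gives
\[
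\rho(h)B(h';f)-\rho(h')B(h;f)=(\kappa+1)B([h,h'];f).
\]
For $h'=\cE$, this says that $\rho(h)R(f)=|\mu'|\,B(h;f)$. If $|\mu'|\neq0$, substituting
back gives $\kappa B([h,h'];f)=0$. If $|\mu'|=0$, then either $R=0$, or $F'$ is trivial and
again $B([h,h'];f)=0$. So one of the following holds.
\begin{itemize}
\item[(I)] $B(h;f)=\tr(h)\,\tau(f)$ for some $\tau$, and $\dim F'=1$ if $\tau\neq0$.
\item[(II)] $B$ is non-zero on $\Sl_m$, $R=0$ and $|\mu'|=0$.
\end{itemize}

(a) Let $t\geq1$. By (\ref{G5}), $R$ vanishes on $\fg'_1\cT'$. In case (I), this follows by
taking $h\in\Sl_m$, since $[\Sl_m,\fg'_1]=\fg'_1$. Hence $u_1(Y;f)=0$, and $B(h;\cdot)$
vanishes on $\fg'_1\cT'$.

If $B=0$, then $P=0$ by (\ref{G7}) and Theorem \ref{Rud}, and $\alpha=0$ by (\ref{G4}).

If $B\neq0$, then $t=1$ and $E'$ is a form, so $|\mu'|>0$. We are in case (I), with
$E'=\Lambda^{m-1}U'$ and, up to a factor, $B(h;f)=\tr(h)\,\rd f$. Relations (\ref{G3}) and
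(\ref{G4}) give
\[
\ell=1,\qquad (s-1)P(v;\xi^2e)=-4\,\xi(v)\,\xi\wedge e.
\]
Now (\ref{G7}), for $Y=\xi^2w$ and $f=\xi e$, gives $4/(s-1)=2s$. So $s=2$. The pair is of
type (C), and the cocycle is unique up to a factor.

(b) Let $t=0$. Relations (\ref{G7}) and (\ref{R8}) read
\begin{equation}\label{Z}
P(v;\xi)\rho(\xi w)=(1-\kappa)\,\xi(v)B(\xi w),\qquad
2\kappa B(\xi v)=(\ell-1)P(v;\xi)-\xi(v)\,w_2(1).
\end{equation}
We will use the following remark. If $E'$ is trivial and $\kappa=1$, then
$\ell=1-s/2\geq0$. This gives $\lambda=0$ and $p=2$, which we have excluded.

In case (II), choose $\xi,v$ with $\xi(v)=0$ and $B(\xi v)\neq0$. By (\ref{Z}),
$B(\xi v)\rho(\xi w)=0$ for all $w$. So $E'^*$ has a non-zero vector annihilated by all the
$\xi w$, which means that $\lambda_n=0$. As $|\lambda'|=|\mu'|=0$, the module $E'$ is trivial.
Then (\ref{G8}) gives $\kappa=1$, and the remark applies. So we are in case (I).

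Suppose that $E'=F'=\det^a$. Then $P(v;\xi)=\pi\,\xi(v)$ for a number $\pi$, and (\ref{Z})
gives $a\pi=(1-\kappa)\tau$. By the remark, the solutions form a line. If $s=2$, the pair is
of type (A). If $s\geq3$, then (\ref{G9}) gives $\kappa\pi=0$ and $\tau=a\pi$, so the cocycle
is zero.

Otherwise $\tau=0$. If $P\neq0$, then (\ref{Z}) and Theorem \ref{Rud} give
$E'=\Lambda^{k-1}U'$ and $P(v;f)=\phi(v)\,\rd f$, with $\phi:V'\otimes\Lambda^kU'\to F'$. If
$\ell\neq1$, then (\ref{Z}) makes $P(v;\xi)$ proportional to $\xi(v)$ and forces $E'=F'$ to
be trivial, a case already treated. So $\ell=1$ and $E=\Lambda^kU$. If $s\geq3$, then
(\ref{G9}) and Lemma \ref{A1} give $\kappa\in\{0,2\}$, whereas $\kappa=s+1$. If $s=2$, then
$\phi$ is unique up to a factor, and $\mu$ is $(3,1^{k-1},0,\dots,0)$ or
$(3,1^k,0,\dots,0,-1)$. These pairs are of type (B).

(c) Let $t=-1$. Then $s\geq3$, and $P$ is the only component. If $P\neq0$, then (\ref{G9})
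and Lemma \ref{A1} show that $\kappa=2$ and that $E'$ is trivial. So $\ell=(3-s)/2\geq0$.
This is again the excluded case $\lambda=0$, $p=2$.

\medskip
Theorem \ref{Rel} is proved for $n\geq3$.

\subsection{Dimension two}

Sections \ref{Leading}--\ref{Normal} remain valid for $m=1$. Put $\nu=\lambda_2\leq\ell$.
Then
\[
y^{j+1}\pa_y\cdot y^i=(i+(j+1)\nu)\,y^{i+j},
\]
and each component is a number. Write $u_k^j=u_k(y^{j+1}\pa_y;y^{t-j})$ and $u=u_1^1$.

Duality exchanges $s$ with $t$, and $\kappa$ with $\kappa^*=1-2\nu-t$. If $s,t\geq2$, we
assume $\kappa\geq\kappa^*$. Since $\kappa+\kappa^*=(\lambda_1-\lambda_2)+(\mu_1-\mu_2)$,
either $\kappa>0$, or $\kappa=\kappa^*=0$ and $s=t$. In the other cases we assume $s\geq t$.

(a) Let $t=-1$. Relations (\ref{U}) and (\ref{W}) give $u_3^{-1}=\nu P=(1-\kappa/2)P$. If
$P\neq0$, then $\ell+\nu=(3-s)/2$. For $s=3$, the pair is of type (D). For $s\geq4$,
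relation (\ref{U}) with $(k,l)=(3,1)$ and $(2,2)$ gives $\nu^2P=u_4^{-1}=\nu P$. Then
$\nu\geq0>\ell$, which is impossible.

(b) Let $t=0$. Subtract a coboundary to get $P=0$. Then (\ref{U}) gives $u_2^0=0$, and
(\ref{W}) gives $\nu\gamma=(\kappa-1)B$. The case $\nu=0$, $\kappa=1$ is excluded as before.
So for $s=2$ the solutions form a line, and the pair is of type (A). For $s\geq3$, the same
relations give $-B=u_3^{-1}=\gamma/2$, and (\ref{U}) with $(k,l)=(1,2)$ gives $\nu B=0$. If
$B\neq0$, we get $\nu=0$ and $\kappa=1$. So the cocycle is zero.

(c) Let $s=t=1$. Then $\kappa=2\ell$ and $\kappa^*=-2\nu$. As $\lambda\neq0$, we may assume
$\kappa\neq0$. In the normal form, (\ref{G3})--(\ref{G5}) give
\[
(\ell+1)B=(\nu-1)\beta,\qquad(\nu-1)B=(\ell+1)\beta.
\]
Since $\nu\leq\ell$, a non-zero solution requires $\nu=-\ell$, and it is then unique up to a
factor. By Proposition \ref{Half}, only the pairs of type (D) remain.

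(d) Let $s\geq2$, $t\geq1$ and $\kappa\neq0$. Relations (\ref{G3})--(\ref{G8}) read
\begin{gather}
u=(t-1+2\nu)B=(\kappa+t+\nu)\beta+(1-\ell)B,\label{D1}\\
2u=2(\kappa+2)\beta+(s-1)P+(t-1)\alpha+4B,\label{D2}\\
(t+2\nu)P=2(1-\kappa)B,\qquad(t-1+3\nu)P=3(1-\kappa)u,\label{D3}\\
(\kappa+1-t-\nu)u=0,\qquad(\kappa+1)\beta=0.\label{D4}
\end{gather}

Suppose $t=1$ and $\nu\neq0$. Then (\ref{D1}) and (\ref{D3}) give $P=(1-\kappa)B=0$. If
$B\neq0$, then (\ref{D4}) gives $\nu=\kappa=1$, so $\ell\leq0<\nu$. Hence $B=0$, and
$\beta=0$ by (\ref{D2}) and (\ref{D4}).

Suppose $t=1$ and $\nu=0$. Then $\kappa>0$ and $\beta=u=0$. A non-zero solution requires
$\ell=1$ and $s(s-1)=2$, and it is unique up to a factor. The pair is of type (C).

Suppose $t\geq2$. Then $\kappa>0$ and $\beta=0$. Relations (\ref{G1}) and (\ref{G2}) give
\[
(\kappa-1)\alpha=0,\qquad sB=-(t+\nu)\alpha.
\]
If $\alpha=0$, then $B=P=0$. So let $\alpha\neq0$. Then $\kappa=1$ and $1-\ell=s/2$. If
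$B=0$, then $\nu=-t$ and $P=0$, contrary to (\ref{D2}). If $B\neq0$, then (\ref{D1}) and
(\ref{D4}) give $\nu=2-t$ and $3-t=s/2$. So $s=t=2$ and $\nu=\ell=0$. It follows that $P=0$
and $\alpha=-B$, whereas (\ref{D2}) gives $\alpha=-2B$. So the cocycle is zero.

(e) Let $s\geq2$, $t\geq1$ and $\kappa=0$. Then $\nu\leq\ell=(1-s)/2<0$, and either $t=1$,
or $t=s$ and $\nu=\ell$. Subtract a coboundary to get $\beta=0$. By (\ref{W}),
$\gamma(Yf)=0$ for all $Y\in\fg'$. Taking $Y=y^2\pa_y$ if $t=1$, and $Y=y^3\pa_y$ otherwise,
we get $\gamma=0$. Hence $u_2^j=u_1^j$ for $j\geq0$. Relations (\ref{R5}), (\ref{R6}) and
(\ref{U}) give
\[
u=A+(1-\ell)B=(t-1+2\nu)B-(t-1+\nu)A=(t-1+2\nu)B-(t-1+\nu)u.
\]
As $t-1+\nu\neq0$, it follows that $u=A$, $B=0$ and $(t+\nu)A=0$.

If $t=s$, then $A=0$. Next, $\alpha=0$ by (\ref{R2}) and (\ref{R3}), and $P=0$ by (\ref{R7}).
If $t=1$, then (\ref{R7}) and (\ref{U}) give $2A=(s-1)P$ and $A=(1+2\nu)P$. A non-zero
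solution would have $\nu=-1$ and $s=-1$, which is impossible.

\medskip
This completes the proof of Theorem \ref{Rel}.

\section{Proof of Theorem \ref{Main}}

We pass from $\cH^1$ to the cohomology of $\Vect(M)$ by the local-to-global argument of
\cite{LO}, with the affine Lie algebra in place of the projective one.

\subsection{The case of a ball}

Let $c$ be a bidifferential cocycle of finite order on a ball in $\bbR^n$. One has
$[\pa_i,c(\pa_j)]=[\pa_j,c(\pa_i)]$. By the Poincar\'e lemma, we can subtract a coboundary to
get $c(\pa_i)=0$. Then $c$ has constant coefficients.

Cochains with constant coefficients form a semisimple $\Gl_n$-module. After subtracting
another coboundary, we therefore have $c(h)=\tr(h)\,Q_0$ on $\Gl_n$, with $Q_0$ affinely
invariant. Let $X_0=x_i\pa_i$. By Cartan's formula, $L_{X_0}c$ is the coboundary of $nQ_0$.
This coboundary is annihilated by the semisimple operator $L_{X_0}$, so it is zero. Thus
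$Q_0\in\cH^0$. The cocycle $c-\ddiv(\cdot)\,Q_0$ vanishes on the affine Lie algebra, and so
belongs to $C^1$.

Conversely, suppose that $c_1+\ddiv(\cdot)\,Q_0$, with $c_1\in C^1$, is the coboundary of
$Q$. Then $Q$ has constant coefficients, and semisimplicity gives $Q_0=0$ and $Q\in C^0$. So
the cohomology of the ball is $\cH^1\oplus\cH^0$.

\subsection{The general case}

By Section \ref{Local}, a cocycle on $M$ defines an element of $\cH^1\oplus\cH^0$ in every
small oriented chart. This element does not depend on the chart. Indeed, the germ of a change
of oriented coordinates is joined to a translation by a smooth path $\varphi_\tau$. If
$X_\tau$ generates the path, then $\frac{d}{d\tau}\varphi_\tau^*c$ is the coboundary of
$\varphi_\tau^*(c(X_\tau))$. As $M$ is connected, we obtain a map
\[
\rH^1(\Vect(M);\cD_{\lambda,\mu})\longrightarrow\cH^1\oplus\cH^0.
\]

(a) Suppose that $\cH^0=0$. Local primitives of a cocycle are unique, so they glue, and the
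map is injective. For surjectivity, choose local representatives $c_i$ of a class in $\cH^1$.
On overlaps, $c_i-c_j$ is the coboundary of a unique operator $Q_{ij}$. These operators form a
\v Cech cocycle, and a partition of unity gives $Q_{ij}=Q_i-Q_j$. After subtracting the
coboundaries of the $Q_i$, the $c_i$ glue. So the cohomology is $\cH^1$, which is given by
(\ref{One}) and Theorem \ref{Rel}.

(b) Otherwise $\cH^0$ is spanned by $Q_0=\mathrm{Id}$ or by $Q_0=\rd$. Fix a volume form. The
map is onto, because of the global cocycles $(\ddiv X)\,Q_0$ and, when $Q_0=\rd$,
$\rd(\ddiv X)\wedge$. The local primitives of a cocycle in the kernel differ by constant
multiples of $Q_0$. They define a class in $\rH^1(M;\bbR)$, which vanishes exactly when the
cocycle is a coboundary. Every such class is obtained from a cocycle $\omega(X)\,Q_0$ with
$\omega$ closed. So the kernel is $\rH^1_{\rm DR}(M)$.

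\medskip
This proves Theorem \ref{Main}.

\section{Appendix: three lemmas on $\Gl_m$-modules}

Throughout, $m\geq2$, and the irreducible modules are finite-dimensional.

\begin{lem}\label{A1}
Let $S$ and $W$ be irreducible modules with $\dim S>1$. Let $\phi$ be a non-zero linear map
from $S$ to the linear maps from $W$ to some vector space. Suppose that
\[
\phi(g)\rho(h)=a\,\tr(h)\,\phi(g)-b\,\phi(hg)\qquad(g\in S,\ h\in\Gl_m).
\]
Then either $b=0$ and $W=\det^a$, or $b=1$ and $W=S^*\otimes\det^a$.
\end{lem}

\begin{proof}
Applying the relation twice gives $\phi(g)\rho([h,h'])=-b^2\phi([h,h']g)$. Since
$\Sl_m\cdot S=S$, we get $b^2=b$. If $b=0$, then $W$ maps onto $\det^a$. If $b=1$, there is a
non-zero invariant pairing $S\otimes W\to\det^a$.
\end{proof}

\begin{lem}\label{A2}
Let $W$ be irreducible, with highest weight $\chi$ such that $\chi_1\leq0$. Let
$\psi:U'\to W$ be a non-zero linear map such that $\rho(\xi v)\psi(\eta)$ is symmetric in
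$\xi,\eta$. Then $W=S^jV'$ for some $j$, and $\psi\in W\otimes V'$ lies in $S^{j+1}V'$.
\end{lem}

\begin{proof}
Contracting $\xi$ with $v$ gives $|\chi|\,\psi(\eta)=\rho(\eta\,\pa_{y_r})\psi(y_r)$. The
operator on the right is minus the mixed Casimir operator of $W\otimes V'$. On the component
obtained by lowering $\chi_i$ by one, it acts by $\chi_i+m-i$. So each non-zero component of
$\psi$ satisfies $\sum_{r\neq i}\chi_r=m-i$. As all $\chi_r\leq0$, this forces $i=m$ and
$\chi_1=\dots=\chi_{m-1}=0$.
\end{proof}

\begin{lem}\label{A3}
Let $\psi$ be a linear map on $\cT'_j$, with $j\geq1$. If $\xi(v)\psi(f)$ depends only on $v$
and on the product $\xi f$, then $\psi=0$.
\end{lem}

\begin{proof}
For $f=\eta f'$, choose $v$ and $\xi$ with $\eta(v)=0$ and $\xi(v)=1$. Then
$\psi(f)=\eta(v)\psi(\xi f')=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAL} B.~Agrebaoui, F.~Ammar, P.~Lecomte, \emph{On the cohomology of the spaces of
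differential operators acting on skewsymmetric tensor fields or on forms, as modules of the
Lie algebra of vector fields}, arXiv:math/0208251.

\bibitem{AAO} B.~Agrebaoui, F.~Ammar, V.~Ovsienko, \emph{Multi-parameter deformations of the
module of symbols of differential operators}, arXiv:math/0011048.

\bibitem{Bou} S.~Bouarroudj, \emph{Projective and conformal Schwarzian derivatives and
cohomology of Lie algebras vector fields related to differential operators},
arXiv:math/0101056.

\bibitem{FF} B.~L.~Feigin, D.~B.~Fuchs, \emph{Homology of the Lie algebra of vector fields on
the line}, Funct. Anal. Appl. 14 (1980), 201--212.

\bibitem{Gro} P.~Grozman, \emph{Invariant bilinear differential operators}, Commun. Math. 30,
no.~3, 129--188; arXiv:math/0509562.

\bibitem{KMS} I.~Kol\'a\v r, P.~W.~Michor, J.~Slov\'ak, \emph{Natural operations in
differential geometry}, Springer, 1993.

\bibitem{LO} P.~B.~A.~Lecomte, V.~Yu.~Ovsienko, \emph{Cohomology of the vector fields Lie
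algebra and modules of differential operators on a smooth manifold}, Compositio Math. 124
(2000), 95--110; arXiv:math/9905058.

\bibitem{NR} A.~Nijenhuis, R.~W.~Richardson, \emph{Deformations of homomorphisms of Lie groups
and Lie algebras}, Bull. Amer. Math. Soc. 73 (1967), 175--179.

\bibitem{Rud} A.~N.~Rudakov, \emph{Irreducible representations of infinite-dimensional Lie
algebras of Cartan type}, Math. USSR-Izv. 8 (1974), 836--866.

\bibitem{Ter} C.-L.~Terng, \emph{Natural vector bundles and natural differential operators},
Amer. J. Math. 100 (1978), 775--828.

\end{thebibliography}

\end{document}
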